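# Ordering of the low lying excitations of the dynamical Jahn-Teller ions C₆₀⁻ and C₆₀²⁻ at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the order of the low lying vibronic levels of C₆₀⁻ and C₆₀²⁻ in the linear Jahn-Teller model, without truncating the vibron space. For any number of $H_g$ modes, with any frequencies and couplings, the lowest levels with $L=1,3,5,\dots$ (one electron) and $L=0,2,4,\dots$ (singlet pair) form increasing series. Every step is smaller than the lowest vibrational frequency. The lowest level whose symmetry differs from that of the ground state is always $L=3$ and $L=2$, respectively. With one mode, this is the first excited level at every coupling. With two modes, we prove that the first excited singlet can instead have $L=0$.

## I. Introduction

In the fullerene anions C₆₀ⁿ⁻, the $t_{1u}$ electrons are Jahn-Teller (JT) coupled to eight $H_g$ vibrations. The linear model is spherically symmetric, so that its levels carry an angular momentum $L$. At strong coupling the distortion pseudorotates, and the Berry phase selects odd $L$ for one electron and even $L$ for a singlet pair [1,2].

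Manini and Tosatti [3] diagonalized this model with up to six vibrons, for one set of couplings. They found the lowest excitation to be $L=3$ ($T_{2u}+G_u$) in C₆₀⁻ and $L=2$ ($H_g$) in singlet C₆₀²⁻, and interpreted these levels as remnants of ortho- and para-hydrogen-like series. Later work treated the many-mode strong coupling limit [4] and the effective mode approximation [5]. Liu, Iwahara and Chibotaru [6] reached seven vibrons, with revised couplings and Hund exchange.

All these results concern particular parameters, approximations or limits. They do not exclude crossings elsewhere, and in the related $H\otimes h$ problem even the ground state changes symmetry [7]. The closest exact result is due to Iwahara [8], who recently ordered the levels of the one-mode $E\otimes e$ doublet at all couplings. That proof compares centrifugal terms, and leaves the case of unequal frequencies open. We know of no published ordering theorem for the excitations of the orbital triplet, even with one mode.

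Let $E(L)$ be the lowest energy with angular momentum $L$, or $+\infty$ if there is no such state. Let $\omega_1$ be the lowest frequency of a coupled mode ($\hbar=1$). By the *series* we mean $L=1,3,5,\dots$ for $n=1$, and $L=0,2,4,\dots$ for $n=2$, $S=0$. For the Hamiltonian of Ref. [3] we prove the following.

1. **Any number of modes, any frequencies, any couplings.** For each $L$ in the series, exactly one multiplet of angular momentum $L$ has energy $E(L)$, and
$$E(L')>E(L)\quad\text{for all } L'\ge L-1,\ L'\ne L, \tag{1}$$
$$0<E(L+2)-E(L)<\omega_1 . \tag{2}$$
For $n=1$, moreover, $E(0)>E(3)$. Hence the lowest level of symmetry different from the ground state is $L=3$ for $n=1$, and $L=2$ for the singlet.

2. **One mode, any nonzero coupling.** That level is the first excited level. No second level with the ground state symmetry lies below it or coincides with it.

3. **Two modes, singlet.** Fix $\omega_2$ and any $g_2\neq0$. For every sufficiently small $\omega_1$ there is a coupling $g_1$ for which the first excited level has $L=0$.

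The first member of Eq. (1) is the familiar rule for the ground state symmetry. The subject of this paper is the excitations above it.

## II. Calculations

The Hamiltonian of Ref. [3], for $K$ coupled modes, can be written
$$H_{JT}=\sum_{k=1}^K\omega_k\sum_{\mu=1}^5\left[b^\dagger_{k\mu}b_{k\mu}-\alpha_k(b_{k\mu}+b^\dagger_{k\mu})T_\mu\right],\qquad \alpha_k=\frac{\sqrt3}{2}|g_k|>0 . \tag{3}$$
Here $T_\mu=\sum_{ij}(\tau_\mu)_{ij}e_{ij}$, the $\tau_\mu$ are an orthonormal basis of real traceless symmetric $3\times3$ matrices, and $e_{ij}$ is $|i\rangle\langle j|$ summed over the electrons. The orbital space is $\mathbb C^3$ for $n=1$, and its symmetric square for the singlet pair. The triplet pair is equivalent to $n=1$ by electron-hole symmetry. The spectrum is discrete, because the linear term is infinitesimally bounded by the oscillator energy.

### A. Removing the signs

Since the $\tau_\mu$ are traceless, their elements have both signs. We therefore add to each mode a fictitious breathing component $\mu=0$, with $\tau_0=\mathbf 1/\sqrt3$ and the same $\omega_k$ and $\alpha_k$. As $T_0=n/\sqrt3$ is a number, the new oscillators decouple. They shift all levels by one constant and add scalar excitations, so all differences between the $E(L)$ are unchanged.

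Set $a_{k,ij}=\sum_{\mu=0}^5(\tau_\mu)_{ij}b_{k\mu}$. For each mode,
$$[a_{ij},a^\dagger_{lp}]=\tfrac12(\delta_{il}\delta_{jp}+\delta_{ip}\delta_{jl}),$$
and the enlarged Hamiltonian is
$$H=\sum_k\omega_k\left[N_k-\alpha_k(A_k+A_k^\dagger)\right],\qquad A_k=\sum_{ij}a_{k,ij}e_{ij}, \tag{4}$$
where $N_k$ counts the vibrons of mode $k$.

We use two orbital bases $\{f_s\}$:

- the Cartesian basis $s=x,y,z$, with $\bar s=s$;
- the circular basis $f_\pm=(\hat x\pm i\hat y)/\sqrt2$, $f_0=\hat z$, with $\bar s=-s$.

In both, $f_{\bar s}$ is the complex conjugate of $f_s$. The operators $a^\dagger_{st}=\sum_{ij}(f_s)_i(f_t)_ja^\dagger_{ij}$ are positive multiples of six independent boson creation operators, and
$$A^\dagger_k=\sum_{st}a^\dagger_{k,\bar st}\,e_{st}. \tag{5}$$
Thus, in either occupation number basis, every off-diagonal element of $H$ is negative or zero.

Next we find which basis states are connected by $H$. A basis state carries one label for each electron and two for each vibron. An emission adds the labels $s,\bar s$ to this list.

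Consider an electron $t$ and a vibron $(s,s')$ of mode $k$. The electron can move to $\bar s$ by emitting a vibron $(s,t)$ in any mode, and then to $s'$ by absorbing $(s,s')$. This exchanges the labels $t$ and $s'$, and changes the mode at will. Such exchanges generate all rearrangements of the labels. Two states are therefore connected whenever their lists can be made equal by adding pairs $s,\bar s$.

It follows that the connected classes are the sectors of fixed $M=L_z$ in the circular basis. In the Cartesian basis they are the sectors in which the numbers of $x$, $y$ and $z$ labels have fixed parities.

The Perron-Frobenius argument now applies. Replacing the components of a vector by their moduli cannot raise its energy, and the eigenvalue equation propagates any zero of a nonnegative eigenvector through the whole class. So the lowest state of each class is nondegenerate and has strictly positive components.

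We identify its symmetry by the overlap argument of Lieb and Mattis [9], which has also been used to order spin levels in electron-phonon systems [10]:

> If a class contains a nonzero vector with nonnegative components and definite $L$, its lowest state has that $L$. Every other multiplet with a member in the class lies strictly higher.

### B. The rotational series (point 1)

For $L=n+2m$ with $m\ge0$, take the circular basis state with all electrons in $f_+$ and $m$ vibrons $(+,+)$ in mode 1. It is a highest weight vector, with $M=L$. Applying $L_-$ gives, up to an overall factor, the sum of the states with one label $+$ replaced by $0$. This is a nonnegative vector with $M=L-1$.

The lowest states of the classes $M=L$ and $M=L-1$ therefore both have angular momentum $L$. The second class meets every multiplet with $L'\ge L-1$, which proves Eq. (1) and the uniqueness of the multiplet. For the singlet with $L=0$, use instead the nonnegative vector $\sum_sf_s\otimes f_{\bar s}$, without vibrons, in the class $M=0$.

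Now let $\Psi_L$ be the positive lowest state with $M=L$, and let $c=a_{1,++}$, so that $[c,c^\dagger]=1$. By Eq. (5),
$$[H-E(L)-\omega_1]\,c^\dagger\Psi_L=-\omega_1\alpha_1\,e_{+-}\Psi_L .$$
Both $c^\dagger\Psi_L$ and $e_{+-}\Psi_L$ are nonnegative vectors with $M=L+2$. Both are strictly positive on any state of that class with an electron in $f_+$ and a vibron $(+,+)$ in mode 1. Their scalar product is thus positive, and $c^\dagger\Psi_L$ has mean energy below $E(L)+\omega_1$. With Eq. (1), this proves Eq. (2).

Finally, take $n=1$ and the Cartesian basis. An $L=0$ state is invariant under the rotations by $\pi$ about the axes, so its three label numbers have equal parity. Their sum is odd, so all three are odd. The same class contains the nonnegative vector
$$a^\dagger_{1,xy}|z\rangle+a^\dagger_{1,yz}|x\rangle+a^\dagger_{1,zx}|y\rangle ,$$
which is a component of a symmetric traceless tensor of rank three. Hence $E(0)>E(3)$, and point 1 is proved.

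### C. One mode (point 2)

Set $\omega=1$, so that $H=N-\alpha(A+A^\dagger)$. By point 1, only the second level with the ground state symmetry remains to be bounded. It suffices to do this for $H$, whose spectrum contains the shifted spectrum of $H_{JT}$. Positivity alone says nothing about a second level, and we use the $U(3)$ structure of the six bosons, familiar from the nuclear $sd$ model [11].

**Structure of the coupling.** The $m$-vibron states form the sum of the $U(3)$ representations $V_{2\lambda}$, one for each partition $\lambda$ of $m$ with at most three rows [12]. The generators are $G_{ij}=2\sum_la^\dagger_{il}a_{jl}$. For one electron,
$$AA^\dagger=2+\tfrac12\sum_{ij}G_{ij}e_{ji},\qquad A^\dagger A=\tfrac12\sum_{ij}G_{ij}e_{ij}. \tag{6}$$
The first sum is a difference of quadratic Casimir operators. It equals $2\lambda_i+1-i$ on the component of $V_{2\lambda}\otimes\mathbb C^3$ in which row $i$ has gained a box.

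Fix $L=1$ or $3$, and fix $M$. Within this sector let $P_m$ be the part of $V_{(2m)}\otimes\mathbb C^3$, and let $R_m$ be its orthogonal complement among the $m$-vibron states. The space $P_m$ is spanned by two unit vectors: $u_m\in V_{(2m+1)}$, present if $2m+1\ge L$, and $z_m\in V_{(2m,1)}$, present if $2m-1\ge L$. By Eq. (6),
$$AA^\dagger u_m=(m+2)u_m,\qquad AA^\dagger z_m=\tfrac32z_m,\qquad AA^\dagger\le m+1\ \text{ on }R_m. \tag{7}$$

The space $V_{(2m)}$ is spanned by the states $|\zeta,m\rangle=(\zeta\cdot a^\dagger\zeta)^m|0\rangle/m!$, with $\zeta$ a real unit vector. They obey
$$a_{ij}|\zeta,m+1\rangle=\zeta_i\zeta_j|\zeta,m\rangle .$$
Thus $A$ maps $P_{m+1}$ into the line of $u_m$, and $A^\dagger$ maps $z_m$ and $R_m$ into $R_{m+1}$.

Explicitly, $u_m$ is a component of a projected coherent state, of the kind used by Judd and Vogel [13]:
$$u_m\propto\int d\zeta\,Y_{LM}(\zeta)\,|\zeta,m\rangle\otimes\zeta^{\otimes n}. \tag{8}$$
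We use this formula for $n=2$ as well. The squared norm of the integral is proportional to $I_d/m!$, where $d=2m+n$ and $I_d$ is the integral of $t^d$ times the Legendre polynomial of degree $L$ over $[-1,1]$. These moments satisfy
$$\frac{I_d}{I_{d+2}}=\frac{(d+2-L)(d+3+L)}{(d+1)(d+2)} .$$
Consequently
$$Au_{m+1}=n\sqrt{\beta_m}\,u_m,\qquad \beta_m=(m+1)\,I_d/I_{d+2}. \tag{9}$$
For $n=1$, the operator $A^\dagger A$ preserves $P_{m+1}$ by Eq. (6). Hence $A^\dagger u_m\in P_{m+1}$, and with a suitable phase for $z_{m+1}$,
$$A^\dagger u_m=\sqrt{\beta_m}\,u_{m+1}+\sqrt{m+2-\beta_m}\;z_{m+1}. \tag{10}$$

**Lemma.** Let $\delta$ be real and put $d_m=m+\delta$. Let $J$ be the tridiagonal matrix on $m\ge1$ with
$$J_{mm}=d_m,\qquad J_{m,m+1}=J_{m+1,m}=-\alpha\sqrt{m+3/2}.$$
Suppose that (i) $J$ is positive definite, (ii) $d_1d_2>3\alpha^2$, and (iii) $d_1>\alpha^2$. Then the second $L=1$ level of the one-electron $H$ lies strictly above $-\delta$.

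*Proof.* Since $J$ has discrete spectrum, the hypotheses survive a small decrease of $\delta$. It is therefore enough to show that $H+\delta\ge0$ on a subspace of codimension one of the sector $L=1$, at fixed $M$.

By (i), the pivots of $J$, defined by
$$r_1=0,\qquad p_m=d_m-r_m,\qquad r_{m+1}=\alpha^2(m+\tfrac32)/p_m ,$$
have $p_m>0$ for all $m\ge1$. For $L=1$, Eq. (9) gives
$$\beta_m=\frac{(m+1)(2m+5)}{2m+3},\qquad m+2-\beta_m=\frac1{2m+3}.$$
Expand $\psi=\sum_m(x_mu_m+\xi_mz_m+\rho_m)$, with $\rho_m\in R_m$ and $\xi_0=0$, $\rho_0=\rho_1=0$. By Eq. (7), for $m\ge1$,
$$2\alpha\left|\langle\rho_{m+1},A^\dagger(\xi_mz_m+\rho_m)\rangle\right|\le r_{m+1}\|\rho_{m+1}\|^2+p_m\|\rho_m\|^2+\frac{3p_m}{2m+3}|\xi_m|^2 .$$
The terms in $\rho$ are absorbed by the diagonal terms $d_m\|\rho_m\|^2$. Since $p_m\le d_m$, the coefficient left for $|\xi_m|^2$ is at least $2m\,d_m/(2m+3)$.

Minimizing over the $\xi_m$, with the help of Eq. (10), we obtain
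$$\langle\psi,(H+\delta)\psi\rangle\ge\sum_{m\ge0}\left[(d_m-c_m)|x_m|^2-2\alpha\sqrt{\beta_m}\,\mathrm{Re}\,\bar x_mx_{m+1}\right], \tag{11}$$
$$c_m=\frac{(2m+5)\,\alpha^2}{2(m+1)(2m+3)\,d_{m+1}} .$$
Conditions (iii) and (ii), and the inequality $d_md_{m+1}\ge p_mr_{m+1}=\alpha^2(m+\frac32)$, give respectively
$$c_0<\frac56,\qquad c_1<\frac7{60}d_1,\qquad c_m\le\frac{(2m+5)\,d_m}{(m+1)(2m+3)^2}\le\frac{d_m}{2(2m+3)}\quad(m\ge2). \tag{12}$$

We now rescale the chain. Put $\ell_m=\ln\frac{2m+3}{2m+2}$ and $w_m=\exp[-\sum_{j\ge0}(-1)^j\ell_{m+j}]$. Then
$$w_mw_{m+1}=\frac{2m+2}{2m+3}=\frac{\beta_m}{m+5/2}.$$
The sequence $\ell_m$ is decreasing and convex, so $w_m\le w_{m+1}\le1$. It follows that
$$w_m\le\sqrt{\frac{2m+2}{2m+3}}\le1-\frac1{2(2m+3)},$$
$$w_1=\frac{14}{15}w_3\le\frac{14}{15}\sqrt{\frac89}<\frac{22}{25}<\frac{53}{60},\qquad w_0=\frac2{3w_1}>\frac{25}{33}.$$
Comparison with Eq. (12) gives $d_m-c_m\ge w_md_m$ for $m\ge1$. For $m=0$ we use $d_0>-1$:
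$$d_0-w_0(d_0-\tfrac32)\ge\tfrac52w_0-1>\tfrac{59}{66}>c_0 .$$

In the variables $y_m=\sqrt{w_m}\,x_m$, the right side of Eq. (11) is therefore at least
$$\sum_{m\ge0}\left[d_m|y_m|^2-2\alpha\sqrt{m+\tfrac52}\,\mathrm{Re}\,\bar y_my_{m+1}\right]-\tfrac32|y_0|^2=\langle y,(B^\dagger B+\delta-\alpha^2-\tfrac32)y\rangle ,$$
where $(By)_m=\sqrt{m+3/2}\;y_m-\alpha y_{m-1}$ for $m\ge1$. Reversing the factors gives exactly
$$BB^\dagger+\delta-\alpha^2-\tfrac32=J .$$
The operators $B^\dagger B$ and $BB^\dagger$ have the same nonzero spectrum [14], and $B$ has a one-dimensional kernel. By (i), the form is nonnegative when $y$ is orthogonal to that kernel. This is one linear condition on $\psi$. ∎

**One electron.** We check the hypotheses for $\delta=-E(3)$, where $H+\delta\ge0$ in the sector $L=3$.

An electron in $f_z$, with $a_{zz}$ displaced by $\alpha$, has mean energy $-\alpha^2$. By Eq. (2), $d_1=1-E(3)>-E(1)\ge\alpha^2$, which is (iii).

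Positivity on the plane of $u_1$ and $A^\dagger u_1$ gives $d_1d_2\ge3\alpha^2$. Equality would produce an eigenvector with a bounded number of vibrons. This is impossible because $A^\dagger$ is injective, so (ii) holds.

For (i), write Eq. (10) for $L=3$ as
$$A^\dagger u_{m-1}=\sqrt{m+1}\,(\cos\theta_m\,u_m+\sin\theta_m\,z_m),\qquad \sin^2\theta_m=\frac6{(2m+1)(m+1)}\quad(m\ge2).$$
Take $\phi_m=\cos\gamma_m\,u_m+\sin\gamma_m\,z_m$, with $\gamma_1=0$, $\gamma_2=15.2^\circ$, $\gamma_3=13.6^\circ$, and $\gamma_m=\theta_m/2$ for $m\ge4$. Then
$$\langle\phi_{m+1},A^\dagger\phi_m\rangle^2=(m+2)\cos^2\gamma_m\,\cos^2(\theta_{m+1}-\gamma_{m+1}).$$
We have $\theta_2=39.23^\circ$, $\theta_3=27.575^\circ$ and $\theta_4=21.42^\circ$. For $m=1,2,3$ the right side exceeds $2.501$, $3.506$ and $4.55$.

For $m\ge4$ it is at least $(m+2)\cos^4(\theta_m/2)\ge(m+2)\cos\theta_m$. This exceeds $m+\frac32$, the condition being $8m^3+2m^2-71m-89>0$.

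On the span of the $\phi_m$, the operator $H+\delta$ is thus a nonnegative tridiagonal matrix, with the diagonal of $J$ and strictly more negative off-diagonal elements. Testing it on the positive lowest eigenvector of $J$ proves (i). The lemma now places the second $L=1$ level above $E(3)$.

**Singlet pair.** Use the symmetric matrix $X=a+a^\dagger$ as the vibrational coordinate. A one-electron $L=1$ multiplet is a $3\times3$ matrix function $U(X)$, with coupling term $-\alpha XU$. A two-electron $L=0$ state is a symmetric matrix function $U(X)$, with coupling term $-\alpha(XU+UX)$. In both cases $U(OXO^T)=OU(X)O^T$ for all rotations $O$.

The rotations by $\pi$ about the principal axes of $X$ force $U$ to be diagonal in those axes. So the two spaces coincide, and $XU+UX=2XU$. The $L=0$ singlet levels at coupling $\alpha$ are therefore the one-electron $L=1$ levels at coupling $\alpha'=2\alpha$.

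We apply the lemma with $\alpha'$ in place of $\alpha$, and with $\delta=-E(2)$, the singlet energy. Condition (iii) follows as before from Eq. (2) and $E(0)\le-\alpha'^2$.

For $n=2$, $L=2$, the states (8) form a chain on $m\ge0$ with couplings $\alpha'\sqrt{\beta_m}$, where
$$\beta_m=\frac{(m+1)^2(2m+7)}{(2m+3)(m+2)}=\frac76,\ \frac{12}5,\ \frac{99}{28},\ \dots$$
Positivity on $u_0,u_1,u_2$ gives $d_0>0$ and
$$d_1d_2\ge\alpha'^2\left(\tfrac{12}5+\tfrac76\,d_2/d_0\right)>3\alpha'^2 ,$$
which is (ii).

For (i), note that $\beta_m>m+\frac32$ whenever $2m^2-m-4>0$, that is, for all $m\ge2$. Only the bond $m=1$ needs improving.

Write $A=A_{(1)}+A_{(2)}$ for the two electrons. Equation (7) gives $\|A_{(1)}^\dagger u_1\|^2=3$. The commutator $[A_{(1)},A_{(2)}^\dagger]$ is half the sum of the exchange operator and $\sum_{ij}|ii\rangle\langle jj|$. In $u_1$ these have expectation values $1$ and $I_2/I_4=\frac76$. Since $A_{(1)}u_1=A_{(2)}u_1=\sqrt{7/6}\,u_0$,
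$$\|A^\dagger u_1\|^2=2\cdot3+2\left(\tfrac76+\tfrac12+\tfrac7{12}\right)=4\cdot\tfrac{21}8 .$$
The angle between $A^\dagger u_1$ and $u_2$ therefore has squared cosine $32/35$, and is less than $17.03^\circ$.

Rotate $u_2$ by $5^\circ$ towards $A^\dagger u_1$, and discard $u_0$. Because $Au_3$ is parallel to $u_2$, the first two squared couplings, in units of $\alpha'^2$, become at least
$$\tfrac{21}8\cos^212.03^\circ>2.51,\qquad \tfrac{99}{28}\cos^25^\circ>3.508 .$$
Condition (i) follows as before, and point 2 is proved.

### D. Two modes (point 3)

Take the singlet pair and set $\omega_2=1$. Let $H_f$ be the Hamiltonian (4) for mode 2 alone, shifted to have lowest energy zero. Its ground state $\Psi_f$ is nondegenerate, with $L=0$.

For the soft mode use the five coordinates $h_\mu=\alpha_1\omega_1(b_{1\mu}+b_{1\mu}^\dagger)$, also viewed as a traceless matrix $h$. Up to a constant the Hamiltonian is
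$$H=-D\nabla_h^2+\frac{|h|^2}{2\kappa}+W(h),\qquad W(h)=H_f-h\cdot T, \tag{13}$$
with $\kappa=2\alpha_1^2\omega_1$ and $D=\kappa\omega_1^2/2$. Let $\varepsilon(h)$ be the lowest eigenvalue of $W(h)$, and put $V_\kappa(h)=|h|^2/2\kappa+\varepsilon(h)$.

**Two competing minima.** By rotational invariance, $\varepsilon(h)=-\sigma|h|^2/2+O(|h|^3)$ with $\sigma>0$. The cubic term is
$$-\langle\Psi_f,(h\cdot T)\,\mathcal R\,(h\cdot T)\,\mathcal R\,(h\cdot T)\Psi_f\rangle ,$$
where $\mathcal R$ is the reduced resolvent of $H_f$.

Choose $h$ with zero diagonal and positive off-diagonal elements. The intermediate states then lie in the three Cartesian classes other than that of $\Psi_f$. On each of these, $\mathcal R=H_f^{-1}$ has strictly positive elements. The cubic term is therefore strictly negative. Since also $|\varepsilon(h)|\le C|h|$, the number
$$1/\kappa_c=\sup_{h\ne0}\,[-2\varepsilon(h)/|h|^2]$$
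exceeds $\sigma$, and is attained on a compact invariant set $Z$ not containing the origin.

Thus $V_{\kappa_c}\ge0$, and it vanishes exactly on $\{0\}\cup Z$. Fix $r>0$ such that $Z$ lies outside the ball $|h|\le r$.

**The adiabatic state.** We show that $\varepsilon(h)$ is nondegenerate for $h\in Z$. Choose axes in which all off-diagonal elements of $h$ are nonzero, and let $h^+$ be obtained by replacing them with their moduli. Then $|h^+|=|h|$, so $\varepsilon(h^+)\ge\varepsilon(h)$ by the definition of $Z$. Moreover, $W(h^+)$ has nonpositive off-diagonal elements and connects all Cartesian basis states.

If $\psi$ is a real ground state of $W(h)$, the vector of its moduli has energy at most $\varepsilon(h)$ in $W(h^+)$. It must then be the strictly positive ground state of $W(h^+)$. So no ground state of $W(h)$ has a vanishing component, which excludes degeneracy.

Equality of the two energies also forces $\psi$ to have constant sign on each class of $H_f$. Hence $\langle\Psi_f,\psi\rangle\ne0$.

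There is consequently a compact invariant neighbourhood $\mathcal U$ of $\{0\}\cup Z$, disjoint from the sphere $|h|=r$, on which $W(h)$ has a gap of at least some $\Gamma>0$. On it we fix the real normalized ground state $\chi(h)$ by $\langle\Psi_f,\chi(h)\rangle>0$. This state is smooth in $h$ and rotationally covariant.

**Tuning the coupling.** Let $E_{\rm in}$ and $E_{\rm out}$ be the lowest $L=0$ energies of states supported in $|h|\le r$ and in $|h|\ge r$. Each is bounded below by the minimum of $V_\kappa$ on its region. A trial state $\varphi(h)\chi(h)$, with $\varphi$ invariant and normalized, has energy $\int V_\kappa\varphi^2+O(D)$.

Fix a small $s>0$ and let $\omega_1\to0$.

- At $\kappa=\kappa_c-s$, we have $E_{\rm in}\to0$, while $E_{\rm out}$ stays above a positive constant.
- At $\kappa=\kappa_c+s$, we have $E_{\rm in}\to0$, while $E_{\rm out}$ falls below a negative constant.

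Both energies are continuous in $\kappa$. For all small $\omega_1$ we can therefore choose $\kappa$ so that
$$E_{\rm in}=E_{\rm out}=E_*,\qquad \kappa\to\kappa_c,\qquad E_*\to0\quad(\omega_1\to0).$$
The inner and outer states have disjoint supports. By the min-max principle, the second $L=0$ level is at most $E_*$.

**The $L=2$ level lies higher.** Let $\Psi=(\Psi^1,\dots,\Psi^5)$ be a real orthogonal basis of the lowest $L=2$ multiplet, with equal norms and total norm one. By Eq. (2), $E(2)<E_*+\omega_1\to0$.

Let $F(h)$ be a smooth invariant cutoff, supported in the interior of $\mathcal U$ and equal to one near $\{0\}\cup Z$. We have $V_\kappa\ge-o(1)$ everywhere, and $V_\kappa$ exceeds a positive constant where $F\ne1$. So the weight of $\Psi$ in that region and its kinetic energy are both $o(1)$. The localization identity [15] gives
$$\langle F\Psi,[H-E(2)]F\Psi\rangle=D\int|\nabla F|^2\,\|\Psi\|^2=o(D). \tag{14}$$

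Write $F\Psi=\varphi\chi+\Psi_\perp$, where $\varphi$ has five components and $\Psi_\perp$ is pointwise orthogonal to $\chi$. After an integration by parts, the cross term in the kinetic energy is
$$-D\int\langle4\nabla\varphi\cdot\nabla\chi+2\varphi\nabla^2\chi,\ \Psi_\perp\rangle .$$
Its modulus is at most $\frac\Gamma2\int\|\Psi_\perp\|^2+CD^2\int(|\nabla\varphi|^2+|\varphi|^2)$. The last term is $o(D)$, because the kinetic energy is $o(1)$. Therefore
$$\langle F\Psi,HF\Psi\rangle\ge\int\left[D|\nabla\varphi|^2+(V_\kappa+D\|\nabla\chi\|^2)|\varphi|^2+(V_\kappa+\tfrac\Gamma2)\|\Psi_\perp\|^2\right]-o(D). \tag{15}$$

Both $\varphi$ and $h$ transform as $L=2$. Under the three infinitesimal rotations, the squared velocities of $h$ sum to $6|h|^2$, and those of the unit vector $\varphi/|\varphi|$ sum to $6$. It follows that
$$|\nabla\varphi|^2\ge\big|\nabla|\varphi|\big|^2+|\varphi|^2/|h|^2 .$$
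The state $|\varphi|\chi$ has $L=0$ and vanishes near the sphere $|h|=r$. It splits into an inner and an outer part, so its mean energy is at least $E_*$.

Let $h_{\max}$ be the largest $|h|$ in $\mathcal U$. For small $\omega_1$ we also have $V_\kappa+\Gamma/2\ge E_*+D/h_{\max}^2$. Since $\|F\Psi\|\to1$, Eqs. (14) and (15) yield
$$E(2)\ge E_*+D/h_{\max}^2-o(D)>E_* .$$

The second $L=0$ level thus lies below $E(2)$, and by point 1 below every level with $L\ne0$. It is not a quantum of the fictitious breathing mode, since that costs $\omega_2$, whereas this level is within $\omega_1$ of the ground state. Point 3 is proved.

## III. Results and discussion

Point 1 applies to the full many-mode Hamiltonian of C₆₀⁻ and of triplet and singlet C₆₀²⁻. It holds for the couplings of Ref. [3], for those of Ref. [6], and for any later revision. An uncoupled mode of frequency at least $\omega_1$, such as $H_{g6}$ in Ref. [3], can be restored without changing it. Each quantum of such a mode adds at most 2 to $L$, and costs more than a step of the series.

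For C₆₀⁻, the $T_{2u}+G_u$ level therefore always lies less than $\omega_1\approx270$ cm⁻¹ above the ground state. It is lower than every $H_u$ ($L=2$) and every $A_u$ ($L=0$) level. Similarly, $L=5$ lies below $L=4$, and so on. For the singlet, $L=2$ lies below $L=1$, and $L=4$ below $L=3$. The odd-even selection, derived from the Berry phase only at strong coupling, thus has an exact counterpart at every coupling.

The positivity of $\Psi_L$ also gives
$$\langle\Psi_{L+2},(a^\dagger_{k,++}+a_{k,--})\Psi_L\rangle>0\quad\text{for every }k .$$
Each coupled normal coordinate connects consecutive members of the series, and none of these matrix elements can vanish accidentally.

Equation (2) provides a test of truncated diagonalizations. The extrapolated steps published in Ref. [3] are 199.6 and 198.1 cm⁻¹ for $n=1$, and 39.6, 71.7 and 72.3 cm⁻¹ for the singlet. All satisfy the bound. The six-vibron singlet step from $L=4$ to $L=6$ is 294.5 cm⁻¹, which violates it. This shows, without any extrapolation, that the six-vibron value is not converged.

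Point 2 settles the first excitation of the one-mode models of Refs. [1,2] at all couplings. It extends to any number of modes of equal frequency. These reduce to one coupled mode plus free oscillators, whose quanta cost more than the gap in Eq. (2).

Point 3 shows that the many-mode singlet statement in point 1 cannot be strengthened to "the first excited level is $L=2$". The fast mode binds the pair into a scalar state, whose energy in a quadrupolar field contains a cubic invariant. The soft mode then has competing undistorted and distorted minima, as in the first-order nematic transition [16]. Where their lowest levels cross, the two $L=0$ states are closer than a pseudorotational quantum. The inequality is strict, so it persists on an open set of parameters. We do not claim that C₆₀²⁻ itself is in this regime.

One case remains undecided. For $n=1$ with unequal frequencies, we have not excluded that a second $L=1$ level falls below $L=3$. By point 1, this is the only possible exception. For the parameters of Ref. [3], its absence still rests on the published diagonalization, which puts that level about 88 cm⁻¹ above $L=3$. The same qualification applies to the second $L=0$ level of the eight-mode singlet.

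As in Ref. [3], we have neglected quadratic coupling, spin-orbit coupling and Hund exchange. Exchange is absent for $n=1$ and is a constant for the triplet. For the singlet it splits the ¹S and ¹D terms and spoils the sign property of Sec. II A, so our singlet results refer to the pure JT Hamiltonian.

## IV. Conclusions

The ortho- and para-hydrogen-like series of C₆₀⁻ and C₆₀²⁻ are exact features of the linear JT model, for any number of modes and any couplings. Their steps are positive and smaller than the lowest $H_g$ frequency, and the lowest change of symmetry is always to $L=3$ or to $L=2$. With one mode, this is always the first excitation. With two modes, the singlet can have a lower, totally symmetric excitation, so that the symmetry of its first excited level is not fixed by the Berry phase alone.
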